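# A short proof of the Bergström–Karemaker–Marseglia polarization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergström, Karemaker and Marseglia describe the polarizations in a squarefree isogeny class over $\mathbb F_p$ when one member $A_0$ has a canonical lifting. Their description involves a totally real unit $\alpha\in\operatorname{End}(A_0)^*$. We prove their theorem in three short steps, working with a single polarization of the lifting. We also construct the required normalization of the Centeleghe–Stix functor, with $\alpha=1$. A final section shows that one further convention in their paper cannot always be imposed together with the theorem, and gives a corrected statement under that convention.

## 1. Introduction

### Known results

Howe [H1] described polarizations of ordinary abelian varieties over finite fields, using Deligne's equivalence [De]. Oswal and Shankar [OS] treated simple almost ordinary varieties. Over $\mathbb F_p$, Bergström, Karemaker and Marseglia [BKM, Theorems A and 4.10] treated squarefree isogeny classes of any $p$-rank, under hypothesis (H) below.

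I know of no other proof of their theorem. The later equivalences in [BKM2] and [Ry] concern unpolarized varieties, and [BKM2] refers to [BKM] for polarizations over prime fields.

### Notation

Fix an isogeny class of $g$-dimensional abelian varieties over $\mathbb F_p$ with squarefree Weil polynomial $h$. Such an $h$ has no real roots. Put
$$L=\mathbb Q[x]/(h)=\mathbb Q[\pi],\qquad \bar\pi=p/\pi,\qquad R=\mathbb Z[\pi,\bar\pi].$$
An element $x\in L$ is *totally real* if $\bar x=x$, and *totally imaginary* if $\bar x=-x$. For a CM-type $\Phi$, it is *$\Phi$-positive* if $\operatorname{Im}\varphi(x)>0$ for all $\varphi\in\Phi$. Let $L_+$ be the group of totally real, totally positive elements.

For lattices $M,N\subset L$ put
$$(M:N)=\{x: xN\subseteq M\},\qquad M^t=\{x:\operatorname{Tr}_{L/\mathbb Q}(xM)\subseteq\mathbb Z\},\qquad M^\dagger=\overline M^{\,t}.$$
If $M$ has multiplicator ring $T=(M:M)$, then $M^\dagger$ has multiplicator ring $\overline T$.

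The letters $B,C,W$ denote members of the isogeny class. By Tate [Ta], $\operatorname{End}^0(B)=L$, with $\pi$ acting as Frobenius. Hence all homomorphisms are $L$-linear, and any quasi-isogeny $B\to C$ is an $L$-basis of $\operatorname{Hom}^0(B,C)$. The dual of Frobenius is Verschiebung, so
$$(xf)^\vee=\bar x f^\vee\qquad(x\in L).$$
In particular, every Rosati involution is $x\mapsto\bar x$. We identify $B^{\vee\vee}$ with $B$, so that polarizations satisfy $\mu^\vee=\mu$.

The hypothesis of [BKM], which we assume throughout, is the following.

> **(H)** The class contains the reduction $A_0$ of an abelian variety $A$ with good reduction over a $p$-adic field $K$. Reduction identifies $\operatorname{End}(A)$ with $S=\operatorname{End}(A_0)$. The order $S$ is Gorenstein and $S=\overline S$.

Fix $K\hookrightarrow\mathbb C$ and let $\Phi$ be the CM-type of $A$. Write $A(\mathbb C)=\mathbb C^g/\Phi(I)$, where $I\subset L$ is a lattice with $(I:I)=S$.

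### The functor

The Centeleghe–Stix functor $\mathcal G$ depends on choices, which we make as in [BKM, §3.4]. Choose $W$ with $\operatorname{End}(W)=R$, and a quasi-isogeny $\eta:W^\vee\to W$. Equip each $B$ with a *basis*, that is, a quasi-isogeny $b:B\to W$. The dual of $(B,b)$ carries the basis $\eta\,(b^\vee)^{-1}$. For $f:(B,b)\to(C,c)$ put
$$\mathcal G(B)=\{x\in L: xb\in\operatorname{Hom}(B,W)\},\qquad \mathcal G(f)=c\,f\,b^{-1}\in\operatorname{End}^0(W)=L.$$
On morphisms $\mathcal G$ is $L$-linear and multiplicative, and
$$\mathcal G(f^\vee)=\eta\,(cfb^{-1})^\vee\,\eta^{-1}=\overline{\mathcal G(f)}.\tag{1}$$

Consider two normalizations:
$$\mathcal G(\operatorname{Hom}(A_0,A_0^\vee))=(I^\dagger:I),\tag{N1}$$
$$\eta^\vee=-\eta.\tag{N2}$$
Condition (N1) is a standing assumption of [BKM], made in Remark 3.28. The sign (N2) appears there in the equivalent form that $\mathcal G(\mu)=-\overline{\mathcal G(\mu)}$ for a polarization $\mu$, in the proof of Proposition 4.6. Theorem 1 shows that this sign is necessary.

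### Results

**Theorem 1.** *Let $\mathcal G$ be any functor as above satisfying* (N1). *There is a unit $\alpha\in S^*$ such that, for every $B$ and every isogeny $\mu:B\to B^\vee$,*
$$\mu\text{ is a polarization}\iff\alpha^{-1}\mathcal G(\mu)\text{ is totally imaginary and $\Phi$-positive}.\tag{P}$$
*The unit $\alpha$ is totally real if and only if* (N2) *holds. Moreover,*
$$\deg\mu=\#\big(\mathcal G(B)/\mathcal G(\mu)\mathcal G(B^\vee)\big).$$

This is the main theorem of [BKM], for every functor normalized as there. The next theorem constructs such a functor and identifies the duals.

**Theorem 2.** *There is a functor satisfying* (N1) *and* (N2) *for which* (P) *holds with $\alpha=1$, and for which*
$$\mathcal G(B^\vee)=H\,\mathcal G(B)^\dagger\quad\text{for all }B,$$
*where $H$ is an invertible $R$-ideal with $HS=S$. In particular, $\mathcal G(B^\vee)=\mathcal G(B)^\dagger$ whenever $\operatorname{End}(B)\supseteq S$.*

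Remark 3.28 of [BKM] asserts that one can also arrange
$$\mathcal G(B^\vee)=\mathcal G(B)^\dagger\quad\text{for all }B.\tag{D}$$
Theorem 1 applies whether or not (D) holds, and Theorem 2 gives (D) when $S=R$. I do not prove that (D) can always be added, because that is false.

**Proposition 3.**

1. *There is an instance of* (H) *over $\mathbb F_3$ in which no functor satisfies both* (D) *and* (P) *with a totally real $\alpha\in S^*$.*
2. *There is always a functor satisfying* (D) *and* (P) *with a totally real $\alpha\in L^*$ such that $\alpha S=\mathfrak a\bar{\mathfrak a}$ for an invertible $S$-ideal $\mathfrak a$.*

### What is new

The main contribution is the proof of Theorem 1 in §3. Theorem 2, in this form, and Proposition 3 also appear to be new. No result of [BKM] is used, and Theorems 1 and 2 do not depend on Proposition 3.

| Task | In [BKM] | Here |
|---|---|---|
| Recognize polarizations | Transfer each isogeny to $A_0$, to $A$ and to $\mathbb C$, tracking ampleness in both directions (4.3–4.5) | They form one coset of $L_+$, already over $\mathbb F_p$ |
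| Show that $\alpha$ is a unit | Ideal multiplications, their reductions, and a comparison of bases (3.19–3.24) | Compose maps $A_0\to A_0^\vee\to A_0$ |
| Show that $\alpha$ is real | Biduality for Dieudonné modules (4.6) | Dualize one equation |
| Describe duals | Computations with Tate and Dieudonné modules (3.17, 3.25, 3.26) | $\operatorname{Hom}(B^\vee,W)\cong\operatorname{Hom}(W^\vee,B)$ |

Reading off polarizations from Rosati positivity is a classical idea. Howe [H2], Serre [Se] and Amir-Khosravi [AK] use it in related settings.

## 2. Standard facts

**(F1) The equivalence** [CS, Theorems 11 and 25, Propositions 21 and 29]. The order $R$ is Gorenstein, and a variety $W$ with $\operatorname{End}(W)=R$ exists. For any such $W$, the functor $\mathcal G$ is an anti-equivalence onto the fractional $R$-ideals. In particular,
$$\mathcal G(\operatorname{Hom}(B,C))=(\mathcal G(B):\mathcal G(C)).$$
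An isogeny $f:B\to C$ has degree $[\mathcal G(B):\mathcal G(f)\mathcal G(C)]$.

**(F2) Gorenstein orders** [Ma, §2]. A lattice whose multiplicator ring $T$ is Gorenstein is an invertible $T$-ideal.

**(F3) The ample cone** [Mu, §§20–21, 23]. Let $\nu$ be a polarization of an abelian variety $X$, and let $x\in\operatorname{End}^0(X)$ be such that $\nu x$ is a homomorphism. Then $\nu x$ is a polarization if and only if $x$ is fixed by the Rosati involution and all roots of its minimal polynomial are positive.

**(F4) Riemann forms** [Mu, §§3, 9]. A polarization $\rho$ of a complex abelian variety $X=V/\Lambda$ has an alternating Riemann form $E$, with $E(iv,v)>0$ for $v\ne0$. The adjoint involution of $E$ is the Rosati involution. The map $\rho$ identifies the $E$-dual lattice of $\Lambda$ with $H_1(X^\vee,\mathbb Z)$.

**(F5) Reduction.** Homomorphisms of abelian varieties with good reduction extend to their abelian schemes [BLR, §1.2]. Reduction of homomorphisms is injective and respects composition and duality.

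The reduction $\rho_0$ of a polarization $\rho$ is a polarization. To recall why, pull back the Poincaré bundle along $(1,\rho)$. The resulting line bundle induces $2\rho$, so it is ample on the generic fibre and has a nonzero section there. By semicontinuity it has a nonzero section on the special fibre. There it induces the isogeny $2\rho_0$, so it is ample by [Mu, §6, Application 1].

## 3. Proof of Theorem 1

Choose a polarization $\rho$ of $A$ over $K$. Let $\rho_0$ be its reduction, and put $\theta=\mathcal G(\rho_0)\in L^*$. Steps 1 and 2 hold for any choice of $\mathcal G$.

**Step 1. An isogeny $\mu:B\to B^\vee$ is a polarization if and only if $\mathcal G(\mu)\in\theta L_+$.**

Choose an isogeny $f:B\to A_0$. Then $\nu=f^\vee\rho_0f$ is a polarization of $B$, and by (1),
$$\mathcal G(\nu)=\overline{\mathcal G(f)}\,\theta\,\mathcal G(f)\in\theta L_+.$$
Write $\mu=\nu x$ with $x\in L$. By (F3), $\mu$ is a polarization if and only if $x\in L_+$. Since $\mathcal G(\mu)=\mathcal G(\nu)x$, the claim follows.

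**Step 2. There is a totally imaginary, $\Phi$-positive $\xi\in L$ such that**
$$\operatorname{Hom}(A_0,A_0^\vee)=\xi^{-1}(I^\dagger:I)\,\rho_0.\tag{2}$$

The Rosati involution of $\rho_0$ is conjugation. By injectivity of reduction, so is that of $\rho$. The Riemann form of $\rho$ on $I\otimes\mathbb Q=L$ therefore satisfies
$$E(u,v)=E(1,\bar uv)=\operatorname{Tr}(\xi\bar uv)$$
for some $\xi\in L$. Since $E$ is alternating, $\bar\xi=-\xi$. Since
$$E(iv,v)=2\sum_{\varphi\in\Phi}\operatorname{Im}\varphi(\xi)\,|v_\varphi|^2\qquad(v\in\mathbb C^g)$$
is positive definite, $\xi$ is $\Phi$-positive.

The $E$-dual lattice of $I$ is $I'=\xi^{-1}I^\dagger$. Both $I$ and $I'$ have multiplicator ring $S=\overline S$, so both are invertible $S$-ideals by (F2). Put
$$P=I'I^{-1}=\xi^{-1}(I^\dagger:I).$$
We have $PI=I'$ and $P^{-1}I'=I$. Thus the elements of $\rho P\subset\operatorname{Hom}^0(A,A^\vee)$ and of $P^{-1}\rho^{-1}\subset\operatorname{Hom}^0(A^\vee,A)$ preserve integral homology, and so they are homomorphisms. Reducing them gives
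$$P\rho_0\subseteq\operatorname{Hom}(A_0,A_0^\vee),\qquad P^{-1}\rho_0^{-1}\subseteq\operatorname{Hom}(A_0^\vee,A_0).$$
Conversely, suppose that $x\in L$ and $x\rho_0$ is a homomorphism. Composing it with the maps in the second inclusion gives $xP^{-1}\subseteq\operatorname{End}(A_0)=S$. Hence $x\in P$, which proves (2).

**Step 3. The element $\alpha=\theta/\xi$ has the required properties.**

The totally imaginary, $\Phi$-positive elements of $L$ form the coset $\xi L_+$. So Step 1 is exactly (P).

Applying $\mathcal G$ to (2) gives
$$\mathcal G(\operatorname{Hom}(A_0,A_0^\vee))=\alpha\,(I^\dagger:I).\tag{3}$$
By (N1), multiplication by $\alpha$ maps the invertible $S$-ideal $(I^\dagger:I)$ onto itself. Hence $\alpha\in S^*$.

Let $a$ be the basis of $A_0$, and put $\sigma=a\rho_0^{-1}a^\vee:W^\vee\to W$. Then $\sigma^\vee=\sigma$. The definition $\theta=\eta(a^\vee)^{-1}\rho_0a^{-1}$ says that
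$$\eta=\theta\sigma.\tag{4}$$
Dualizing gives $\eta^\vee=\bar\theta\sigma$. So (N2) is equivalent to $\bar\theta=-\theta$, and hence to $\bar\alpha=\alpha$.

The degree formula is the case $f=\mu$ of the formula in (F1), as it is in [BKM]. ∎

## 4. Proof of Theorem 2

**Choice of $W$.** Start with any Centeleghe–Stix functor $\mathcal G_1$. By (F1) and (F2), $\mathcal G_1(A_0)(I^\dagger)^{-1}$ is an invertible $S$-ideal. At each prime $\ell$ it has a generator $j_\ell$ over the semilocal ring $S\otimes\mathbb Z_\ell$, and we may take $j_\ell=1$ for almost all $\ell$. The local lattices $j_\ell(R\otimes\mathbb Z_\ell)$ define an invertible $R$-ideal $J$ with $JI^\dagger=\mathcal G_1(A_0)$.

Choose $W$ with $\mathcal G_1(W)\cong J$. Then $\operatorname{End}(W)=R$ and
$$\operatorname{Hom}(A_0,W)\cong(\mathcal G_1(A_0):J)=I^\dagger.$$
Define $\mathcal G$ using this $W$, and choose the basis $a$ of $A_0$ so that $\mathcal G(A_0)=I^\dagger$.

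**Choice of $\eta$.** With $\xi$ and $\sigma$ as in §3, put $\eta=\xi\sigma$. This satisfies (N2). By (4) we have $\theta=\xi$, so (P) holds with $\alpha=1$. Equation (3) then gives (N1).

**Duals.** Give $W^\vee$ the basis $\eta$. Since $\operatorname{End}(W^\vee)=R$, both $\mathcal G(W^\vee)$ and $R^t$ are invertible $R$-ideals by (F2). So we can write $\mathcal G(W^\vee)=\overline H R^t$ with $H$ invertible.

An element $x$ lies in $\mathcal G(B^\vee)$ if and only if $x\eta(b^\vee)^{-1}:B^\vee\to W$ is a homomorphism. This holds if and only if its dual $-\bar x\,b^{-1}\eta:W^\vee\to B$ is a homomorphism. The image of that dual under $\mathcal G$ is $-\bar x$. Therefore (F1) gives
$$\overline{\mathcal G(B^\vee)}=(\overline HR^t:\mathcal G(B))=\overline H\,\mathcal G(B)^t,$$
that is, $\mathcal G(B^\vee)=H\,\mathcal G(B)^\dagger$.

For $B=A_0$ this says $\mathcal G(A_0^\vee)=HI$. So (N1) reads $H^{-1}(I^\dagger:I)=(I^\dagger:I)$, and hence $HS=S$. Finally, if $\operatorname{End}(B)\supseteq S=\overline S$, then $\mathcal G(B)^\dagger$ is an $S$-module, so multiplication by $H$ fixes it. ∎

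## 5. The convention (D): proof of Proposition 3

The proof of [BKM, Corollary 3.25] determines the class of $H$ from an identity of $S$-ideals. Such an identity sees only $HS$. Part 1 shows that the difference matters. The norm arguments in both parts are in the spirit of Howe's obstruction to principal polarizations [H1, H2].

Put $\beta=\pi+\bar\pi$ and write $h(x)=x^gh_+(x+p/x)$. Then $R=\mathbb Z[\beta]\oplus\mathbb Z[\beta]\pi$. Euler's formula for the trace dual, applied to the two monogenic extensions $\mathbb Z\subset\mathbb Z[\beta]\subset R$, gives
$$R^\dagger=R^t=\delta^{-1}R,\qquad\delta=(\pi-\bar\pi)h_+'(\beta),\qquad\bar\delta=-\delta$$
(compare [H1, §9]).

Replacing a basis $b$ by $xb$ multiplies $\mathcal G(B)$, $\mathcal G(B^\vee)$ and $\mathcal G(\mu)$ by $x^{-1}$, $\bar x$ and $(x\bar x)^{-1}$ respectively. So it affects neither (D) nor (P).

### Part 1

Take $p=3$ and
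$$h=(x^2-3x+3)(x^2+3x+3)(x^2-x+3).$$
Then $L\cong\mathbb Q(\sqrt{-3})^2\times\mathbb Q(\sqrt{-11})$ and $\beta=(3,-3,1)$. The maximal order $\mathcal O$ is a product of principal ideal domains. Let $S$ be the order that agrees with $R$ at $2$ and with $\mathcal O$ at all odd primes. It is Gorenstein and stable under conjugation.

*The totally real units of $S$ are $\pm1$.* Such a unit is a vector of signs $(x_1,x_2,x_3)$ lying in $\mathbb Z_2[\beta]$. Every element of $\mathbb Z_2[\beta]$ satisfies
$$2x_1+x_2-3x_3\equiv0\pmod 8,$$
as one checks on $1,\beta,\beta^2$. This forces the three signs to be equal.

*Hypothesis* (H) *holds for $S$ with two CM-types.* Let $K=\mathbb Q_3(s)$ with $s^2=-3$, and consider
$$E_1:\ y^2=x^3-sx^2-x-1,\qquad E_2:\ y^2=x^3-sx^2-x+1.$$
Their reductions are smooth and have $1$ and $7$ points, so the traces of Frobenius are $3$ and $-3$. Each right-hand side is $(x+1/s)^3$ plus a constant. Hence both curves have an action of the maximal order $\mathbb Z[\zeta_3]$ over $K$, and both are canonical liftings. Let $E_3$ be the Serre–Tate lifting of an elliptic curve of trace $1$.

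Conjugating $E_1$ by $s\mapsto-s$ preserves its reduction and reverses its CM-type. We thus obtain two canonical liftings $X=E_1\times E_2\times E_3$ with endomorphism ring $\mathcal O$. Their types $\Phi$ and $\Phi'$ differ only in the first factor.

In either case, identify $H_1(X(\mathbb C),\mathbb Z)$ with $\mathcal O$, and choose a power $N$ of $2$ with $N\mathcal O\subseteq S$. The Galois action on $X[N]$ is unramified, and Frobenius acts as $\pi\in S$. So the subgroup $N^{-1}S/\mathcal O$ is defined over $K$. The quotient $A$ has good reduction and lattice $N^{-1}S$, so $\operatorname{End}(A)=S$. The inclusion $S\subseteq\operatorname{End}(A_0)$ is an equality at $2$ because $T_2A=T_2A_0$. It is an equality at odd primes because $S$ is maximal there.

*The conclusion fails for at least one of the two types.* Suppose that $\mathcal G$ and $\mathcal G'$ both satisfy (D), and that they satisfy (P) for $\Phi$ and $\Phi'$ respectively, with $\alpha,\alpha'\in\{\pm1\}$. Let $\xi$ be totally imaginary and $\Phi$-positive. Then $\xi'=(-1,1,1)\xi$ is $\Phi'$-positive.

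Choose $B$ with $\mathcal G'(B)=R$. By (D) there is an isomorphism $\nu:B\to B^\vee$ with $\mathcal G'(\nu)=\delta$. By (P) for $\mathcal G'$, a positive integer multiple of $(\alpha'\xi'/\delta)\nu$ is a polarization. Put $c=\mathcal G(\nu)/\delta$. By (P) for $\mathcal G$, we get $\alpha'\xi'c\in\alpha\xi L_+$. Hence
$$c=(c_1,c_2,c_3)\in\mathbb Q^3\quad\text{and}\quad c_1c_2<0.\tag{5}$$

On the other hand, $J=\mathcal G(B)$ is an invertible $R$-ideal, because $\operatorname{End}(B)=R$. After rescaling the basis used for $\mathcal G$, we may assume $J\mathcal O=\mathcal O$; this preserves (5). Since $\nu$ is an isomorphism, (D) gives $c\delta J^\dagger=J$, that is,
$$cR=J\bar J.$$
So $c$ is a unit of $\mathcal O$, and hence a vector of signs.

At the prime $3$, the same equation gives $c=j\bar j\,u$ with $j\in(\mathcal O\otimes\mathbb Z_3)^*$ and $u\in(R\otimes\mathbb Z_3)^*$. As $\bar u=u$, we have $u\in\mathbb Z_3[\beta]$, so $u_1\equiv u_2\pmod3$. The norm of a unit of $\mathbb Z_3[\sqrt{-3}]$ is $1$ modulo $3$. Therefore $c_1\equiv c_2\pmod 3$, and so $c_1=c_2$. This contradicts (5). ∎

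### Part 2

Take $\mathcal G,W,\eta,H$ from Theorem 2, and put $\nu=\delta\eta^{-1}:W\to W^\vee$. Then $\nu^\vee=\nu$ and $\operatorname{Hom}(W^\vee,W)=H\nu^{-1}$.

Let $T_\ell$ denote the Tate module, or the covariant Dieudonné module when $\ell=p$. By [CS, Proposition 21] and $R^t\cong R$, we may identify $T_\ell W$ with $R_\ell=R\otimes\mathbb Z_\ell$. The Weil pairing of $\nu$ is alternating (see [Od] for $\ell=p$), and its adjoint involution is conjugation. So it has the form
$$(u,v)\mapsto\operatorname{Tr}(a_\ell\delta^{-1}\bar uv),\qquad\bar a_\ell=a_\ell.$$
The dual lattice of $T_\ell W$ is then $\nu^{-1}T_\ell W^\vee=a_\ell^{-1}R_\ell$. Hence $H\otimes\mathbb Z_\ell=a_\ell R_\ell$, and $(a_\ell)$ is a finite idele of the totally real subalgebra $L_0\subset L$.

Let $F$ be a CM field with maximal real subfield $F_0$. By class field theory, $F_0^*\,N(\mathbb A_F^*)$ has index two in $\mathbb A_{F_0}^*$. The nontrivial coset contains the idele that is $-1$ at one real place and $1$ elsewhere. So every finite idele of $F_0$ is an element of $F_0^*$ times the norm of a finite idele. Applying this to each factor of $L$ gives
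$$H=cJ\bar J$$
with $c\in L_0^*$ and $J$ an invertible $R$-ideal.

Choose $(W',w)$ with $\mathcal G(W')=J$. Define $\mathcal G'$ using $W'$, the bases $w^{-1}b$, and $\eta'=c\,w^{-1}\eta(w^\vee)^{-1}$. The definitions give
$$\mathcal G'(B)=J^{-1}\mathcal G(B),\qquad\mathcal G'(\mu)=c\,\mathcal G(\mu),$$
$$\mathcal G'(B^\vee)=c^{-1}J^{-1}H\,\mathcal G(B)^\dagger=\bar J\,\mathcal G(B)^\dagger=\mathcal G'(B)^\dagger.$$
So $\mathcal G'$ satisfies (D), and it satisfies (P) with $\alpha=c$. Finally, $HS=S$ gives $cS=\mathfrak a\bar{\mathfrak a}$ with $\mathfrak a=J^{-1}S$. ∎

## References

- [AK] Z. Amir-Khosravi, *Serre's tensor construction and moduli of abelian schemes*, arXiv:1507.07607.
- [BKM] J. Bergström, V. Karemaker, S. Marseglia, *Polarizations of abelian varieties over finite fields via canonical liftings*, arXiv:2101.05531. Numbering follows the arXiv version.
- [BKM2] J. Bergström, V. Karemaker, S. Marseglia, *Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms*, arXiv:2409.08865.
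- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [CS] T. G. Centeleghe, J. Stix, *Categories of abelian varieties over finite fields I: Abelian varieties over $\mathbb F_p$*, Algebra Number Theory 9 (2015); arXiv:1501.02446.
- [De] P. Deligne, *Variétés abéliennes ordinaires sur un corps fini*, Invent. Math. 8 (1969).
- [H1] E. W. Howe, *Principally polarized ordinary abelian varieties over finite fields*, Trans. Amer. Math. Soc. 347 (1995).
- [H2] E. W. Howe, *Kernels of polarizations of abelian varieties over finite fields*, J. Algebraic Geom. 5 (1996).
- [Ma] S. Marseglia, *Computing the ideal class monoid of an order*, J. London Math. Soc. 101 (2020).
- [Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.
- [Od] T. Oda, *The first de Rham cohomology group and Dieudonné modules*, Ann. Sci. École Norm. Sup. (4) 2 (1969).
- [OS] A. Oswal, A. N. Shankar, *Almost ordinary abelian varieties over finite fields*, J. London Math. Soc. 101 (2020).
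- [Ry] S. Rybakov, *Twisted Deligne modules and abelian varieties over finite fields*, arXiv:2608.16668.
- [Se] J.-P. Serre, appendix to K. Lauter, *The maximum or minimum number of rational points on curves of genus three over finite fields*, arXiv:math/0104086.
- [Ta] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966).
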